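\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm_announce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
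\newcommand{\KS}{K^{\operatorname{Sel}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The Weil index and the Artin symbol]{On the Weil index and a hermitian refinement of the $K$-theoretic Artin symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pontryagin duality puts an involution on the $K$-theory of locally compact vector spaces over a number field. We show that Weil's index and Hasse's invariant glue to a unique equivariant trace, and we prove an equivariant reciprocity law for all number fields and at all primes. It gives Artin's reciprocity map on $\pi_1$ and Weil's pairing of quadratic forms on the Tate construction. This describes the Grothendieck--Witt spectrum of locally compact vector spaces, answering a question of Arndt and Braunling. We also prove their conjecture that Grothendieck--Witt theory commutes with infinite products, provided $2$ is invertible.
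\end{abstract}
\maketitle

Let $F$ be a number field with ad\`eles $\A$. This article is about two classical maps,
\begin{equation}\label{eq_classical}
\begin{array}{rcll}
\A^\times/F^\times&\longrightarrow&\Gal(F^{\operatorname{ab}}/F)&\qquad\text{(Artin),}\\[3pt]
\big(\prod'_v W(F_v)\big)/W(F)&\longrightarrow&\Hom(W(F),\Q/\Z)&\qquad\text{(Weil).}
\end{array}
\end{equation}
Here $W$ is the Witt group. The second map sends $x$ to $q\mapsto\gamma(q\otimes x)$, where the \emph{Weil index} $\gamma$ is the phase which appears in the Fourier transform of a quadratic character on a locally compact abelian group \cite{Weil}.

Clausen lifted the first map to spectra \cite{Cla}. His automorphic side is the $K$-theory of the category $\LCA_F$ of locally compact $F$-vector spaces, and his Galois side is a dual of Selmer $K$-theory $\KS(F)$. Arndt and Braunling computed $K(\LCA_F)$ in \cite{AB}. Their argument does not respect Pontryagin duality, and they close by asking for the Grothendieck--Witt spectrum $GW(\LCA_F)$. In the spirit of class field theory, this question has two parts: (A)~What is $GW(\LCA_F)$ in terms of ad\`eles? (B)~Is there a Galois side, and a reciprocity law identifying the two?

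We answer both. The answer to (B) exhibits the two maps of Equation \ref{eq_classical} as parts of one equivariant map. Let $C_2$ act on $K$-theory by duality, let $S^\sigma$ be the sphere of the sign representation, and let $I(-)$ be Brown--Comenetz duality. We write $\LCA_F^\circ$ for the quotient of $\LCA_F$ by the finite-dimensional modules over $F_\infty:=F\otimes_\Q\mathbb{R}$.

\begin{thm_announce}
For every number field $F$ there is a canonical $C_2$-equivariant map
\[
\rho\colon K(\LCA_F)\longrightarrow I\big(S^\sigma\otimes\tau_{<0}\KS(F)\big).
\]
It factors equivariantly over $K(\LCA_F^\circ)$, and the resulting map $\rho^\circ$ is an equivalence after profinite completion. On $\pi_1$ it is, up to sign, the Artin map for abelian extensions split at the real places. On the Tate construction it is Weil's pairing with the torsion of $W(F)$.
\end{thm_announce}

See Theorems \ref{thm_main} and \ref{thm_agree}. No chromatic localization is applied to the automorphic side, and the prime $2$ and the real places are allowed. To pass from this to Grothendieck--Witt theory one needs the answer to (A). Let $\LCA_{F,ab}$ be the category of adelic blocks of \cite{AB}.

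\begin{thm_announce}
For every shift $n\in\Z$ of the duality there is a fiber sequence
\[
GW^{[n]}(F)\longrightarrow GW^{[n]}(\LCA_{F,ab})\longrightarrow GW^{[n]}(\LCA_F),
\]
whose middle term is the restricted product of the spectra $GW^{[n]}(F_v)$. Moreover,
\[
GW^{[n]}(\LCA_F)\simeq\big(S^{n-n\sigma}\otimes K(\LCA_F)\big)^{hC_2}.
\]
\end{thm_announce}

See Theorem \ref{thm_fiber}, Corollary \ref{cor_witt} and Theorem \ref{thm_hlp}. The last equivalence is integral, although its analogue for $F$ itself fails when there is a real place. Together the two theorems give the profinite completion of $GW^{[n]}(\LCA_F)$ in Galois terms, up to the contribution of the infinite places (Corollary \ref{cor_main}). The statement about restricted products rests on the following result. It is Conjecture 3 of \cite{AB} in the case where $2$ is invertible.

\begin{thm_announce}
Grothendieck--Witt theory and $L$-theory commute with arbitrary products of $\Z[\frac12]$-linear exact categories with duality.
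\end{thm_announce}

See Theorem \ref{thm_products}. Let us compare with earlier work. Without the involution, $K(1)$-local arithmetic duality is due to Blumberg and Mandell for $\cO_F[\frac1p]$ with $p$ odd \cite{BM}, and to Cho for $p=2$ \cite{Cho}. For odd $p$, Braunling proved it for $F$ itself and expressed it through $\LCA_F^\circ$ \cite{Bra23}; see also \cite{Bra25}, and \cite{BHvR} for the $K$-theory over semisimple algebras. Our Proposition \ref{prop_periodic} follows their strategy of comparing descent spectral sequences with the Poitou--Tate sequence. The Galois side above is, up to a twist, the dual of $K(F)$ in the sense of Mahowald and Rezk \cite{MR}. The consequence for the Witt group is a form of the classical reciprocity law, cf.\ \cite{Weil,Scha}.

The main new point is equivariance, which is a problem at the prime $2$. The trace in arithmetic duality is the sum of the Hasse invariants. Making it equivariant means extending it over a homotopy orbit spectrum, and there are infinitely many potential obstructions. We show that the relevant homotopy group is the amalgamated sum
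\begin{equation}\label{eq_amalgam}
W(\LCA_F)\oplus_{\Z/2}\Q/\Z ,
\end{equation}
in which the norm form of a local quaternion division algebra is identified with its Brauer class $\frac12$. So an equivariant trace is the same as a character of $W(\LCA_F)$ which takes the value $\frac12$ on that norm form. Weil's theorems say that $\gamma$ is such a character.

Our trace is thus normalized by Hasse invariants, as in \cite{BM,Bra23}. We do not compare it with the one Clausen obtains from $J$-homomorphisms.

\section{Preparations}

We write $F_v$ for the completion at a place $v$, and $\cO_v$ for its ring of integers if $v$ is finite. Let $\T:=\mathbb{R}/\Z$. Pontryagin duals are denoted by $(-)^\vee$. Complexes are graded cohomologically. A spectrum is \emph{$m$-truncated} if its homotopy vanishes above degree $m$. We have $\pi_iI(X)=\Hom(\pi_{-i}X,\Q/\Z)$, and we abbreviate $I:=I(\Sph)$.

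Equivariant spectra are spectra with a $C_2$-action in the Borel sense. For connective $X$ the Tate construction $X^{tC_2}$ is $2$-complete, and for $X$ bounded above its homotopy is $2$-power torsion, cf.\ \cite[\S I.2]{NS}. As $BC_2$ has finite skeleta, homotopy orbits and the Tate construction commute with products of connective spectra. For the same reason, the Tate construction commutes with filtered colimits of $m$-truncated spectra.

\subsection{Locally compact vector spaces}
To have small categories, we bound the weight of all groups by a fixed infinite cardinal. We use the following results from \cite{AB}.
\begin{enumerate}
\item[(A1)] Each object of $\LCA_F$ has the form $C\oplus A\oplus D$ with $C$ compact, $A$ an adelic block and $D$ discrete. Adelic blocks are closed under duality, and discrete objects are projective (Theorem 3.10 and Lemma 2.2 \textit{loc.\ cit.}).
\item[(A2)] An object $C\oplus A$ has no non-zero map to a discrete object, and its closed discrete subspaces are finite-dimensional (Lemma 2.10 and Theorem 2.19).
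\item[(A3)] For a finite set $S$ of places containing the infinite ones, let
\[
\sE_S:=\prod_{v\in S}\Vect_{fd}(F_v)\times\prod_{v\notin S}P_f(\cO_v),
\]
where $P_f$ denotes finitely generated projective modules. Taking restricted products gives an equivalence $\operatorname{colim}_S\sE_S\simeq\LCA_{F,ab}$ (Theorem 3.6, Lemma 4.7 and Proposition 4.8).
\end{enumerate}
Fix a non-trivial character $e\colon\A/F\to\T$. We only use sets $S$ containing the dyadic places and all $v$ for which $\cO_v$ is not self-dual with respect to $e$. Then $\sE_S$ is $\Z[\frac12]$-linear, and $e$ makes the equivalence in (A3) carry linear duality to Pontryagin duality. We have $\LCA_{F,ab}=P_f(F_\infty)\times\LCA_{F,vfab}$, where the second factor collects the finite places.

\subsection{Hermitian $K$-theory}
We use the language of \cite{CDH1,CDH2}. All our categories are $\Z[\frac12]$-linear, so the invariants agree with those of \cite{Schl}. A stable $\infty$-category with duality $X\mapsto X^*$ always carries the Poincar\'e structure $\mathcal{Q}(X)=\hom(X,X^*)^{hC_2}$. The invariants of an exact category $\sE$ are those of $D^b(\sE)$, and those of a ring $R$ are those of $P_f(R)$. The letter $K$ means connective $K$-theory with its $C_2$-action.
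\begin{enumerate}
\item[(H1)] Put $K^{[n]}:=S^{n-n\sigma}\otimes K$. There is a natural map of fiber sequences from $K^{[n]}_{hC_2}\to GW^{[n]}\to\Sigma^nL$ to the norm sequence $K^{[n]}_{hC_2}\to (K^{[n]})^{hC_2}\to\Sigma^nK^{tC_2}$. The functors $K$ and $L$ commute with filtered colimits. The groups $L_j(\sE)$ are $4$-periodic, and $L_0(\sE)$ is the Witt group $W(\sE)$ if $\sE$ is idempotent complete \cite{Bal}.
\item[(H2)] A \emph{hermitian localizing invariant} $\cF$ is a Verdier-localizing functor from Poincar\'e $\infty$-categories to a stable $\infty$-category. For a thick subcategory $\mathcal{C}\subseteq\cD$ closed under duality, it gives a fiber sequence $\cF(\mathcal{C})\to\cF(\cD)\to\cF(\cD/\mathcal{C})$. Examples are $K$, $GW^{[n]}$ and $L$.
\item[(H3)] Call a full stable subcategory $\cL\subseteq\cD$ \emph{Lagrangian} if $\hom(X,Y^*)=0$ for all $X,Y\in\cL$, and if $\cL$ and $\cL^*$ generate $\cD$ as a stable category. Then $\cF(\Hyp\cL)\simeq\cF(\cD)$, where $\Hyp\cL=\cL\times\cL^{op}$ \cite[\S3.2]{CDH2}. So a duality preserving functor which restricts to an equivalence of Lagrangians is an $\cF$-equivalence.
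\item[(H4)] Let $R$ be a noetherian local $\Z[\frac12]$-algebra whose residue fields at all primes have bounded virtual $2$-cohomological dimension. Then $L(R)\to K(R)^{tC_2}$ is an equivalence mod $2$ \cite[Corollary 2.5]{BKSO}. Also, $L_j(R)=0$ unless $4\mid j$.
\end{enumerate}
If $\sE$ and its duality are $F$-linear, the tensor product induces an equivariant pairing $K(\sE)\otimes K(F)\to K(\sE)$, natural in $\sE$; see \cite{Schl,CDH4} for multiplicative structures.

\subsection{Selmer $K$-theory}
Let $L_1$ be localization at complex $K$-theory. It is smashing, and it kills bounded above torsion spectra \cite{Bou}. For a spectrum $X$ and a category with duality $\sE$, define
\[
X^-:=\cofib(X\to L_1X)=X\otimes\Sph^-,\qquad\qquad N(\sE):=S^\sigma\otimes K(\sE)^- .
\]
These are torsion spectra. For $\Q$-algebras, $\KS=L_1K$. We need the following facts.
\begin{enumerate}
\item[(S1)] For a field $k$ of characteristic zero and virtual cohomological dimension at most $2$, the map $K(k)\to\KS(k)$ is a connective cover \cite[Theorems 1.1 and 1.2]{CM}. Thus $K(k)^-=\tau_{<0}\KS(k)$.
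\item[(S2)] Over such a field, and over $\cO_v$, the presheaf $L_1K$ is an \'etale sheaf which is the limit of its Postnikov tower \cite[Theorem 1.3]{CM}. This gives descent spectral sequences $H^s(-,\pi_t)\Rightarrow\pi_{t-s}$. Pairings of sheaves induce cup products on the $E_2$-pages, up to signs depending only on the degrees.
\item[(S3)] By Suslin \cite{Sus}, the profinite completion of $K(k)$ is that of $ku$ if $k$ is algebraically closed of characteristic zero, and that of $ko$ if $k$ is real closed. Hence $K(k)^-$ is $(-3)$-truncated in both cases.
\item[(S4)] If $v\nmid p$, then $K(\cO_v)/p$ agrees with the mod $p$ $K$-theory of the residue field \cite{Gab}. By Quillen's computation for finite fields, $K(\cO_v)^-/p$ is $(-1)$-truncated.
\end{enumerate}

\section{Structure results with duality}

The following was Conjecture 1 of \cite{AB}.

\begin{lemma}\label{lem_proj}
Adelic blocks are projective and injective in $\LCA_F$.
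\end{lemma}

\begin{proof}
Let $\pi\colon C\oplus A\oplus D\twoheadrightarrow B$ be an admissible epic onto an adelic block. By the dual of (A2), $\pi(C)=0$. Since $C\oplus A$ is open, $A\to B$ is an open map. Its cokernel is a discrete quotient of $B$, hence zero by (A2). So $A\to B$ is surjective at each place. At the finite places it maps a compact open lattice to a compact open lattice, so it is surjective on lattices at almost all places. It therefore comes from a split epic in some $\sE_S$, and $\pi$ has a section. Injectivity follows by duality.
\end{proof}

Let $\cD:=D^b(\LCA_F)$. Consider the following full subcategories, each consisting of the bounded complexes whose terms have the indicated form:
\[
\cD_0:\ A,\qquad\cD_1:\ A\oplus F^m,\qquad\cP:\ A\oplus D,\qquad\cV_{fd}:\ F^m,\qquad\cV:\ D .
\]
Here $A$ is an adelic block, $D$ is discrete and $m<\infty$. These are homotopy categories of idempotent complete additive categories of projectives, so they are thick subcategories. Both $\cD_0$ and $\cD_1$ are closed under duality, the latter because $F^\vee\cong\A/F$. By (A2) we have $\hom(\cD_0,\cV)=0$, and therefore
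\begin{equation}\label{eq_quotients}
\cV_{fd}\simeq\cD_1/\cD_0,\qquad\cV\simeq\cP/\cD_0,\qquad\cV/\cV_{fd}\simeq\cP/\cD_1 .
\end{equation}

\begin{lemma}\label{lem_lagr}
The subcategory $\cP^\vee/\cD_1$ is Lagrangian in $\cD/\cD_1$.
\end{lemma}

\begin{proof}
By (A1), $\cP^\vee$ and $\cP$ generate $\cD$. Modulo $\cD_1$, every object of $\cP$ is a finite sum of shifts of discrete objects. Since $\cD_1\subseteq\cP^\vee$, the calculus of fractions reduces us to the following claim: every morphism $f\colon X\to D$ in $\cD$, with $X\in\cP^\vee$ and $D$ discrete, factors through a finite-dimensional subspace of $D$.

Represent $f$ by a chain map $X\to R$ and a quasi-isomorphism $D\to R$ with $R$ in degrees $\geq0$. Then $D\to R^0$ is a closed embedding. Write $R^0=C\oplus A\oplus D'$. By (A2), the space $D_0:=D\cap(C\oplus A)$ is finite-dimensional. A retraction of $D/D_0\hookrightarrow D'$ gives a chain map $R\to D/D_0$ extending the projection of $D$. Its composition with $X\to R$ is a map $X^0\to D/D_0$, which is zero by (A2). Thus $f$ factors through $D_0$.
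\end{proof}

\begin{theorem}\label{thm_fiber}
For every hermitian localizing invariant $\cF$ there is a fiber sequence
\[
\cF(F)\longrightarrow\cF(\LCA_{F,ab})\longrightarrow\cF(\LCA_F).
\]
The first map is induced by $V\mapsto V_\A:=V\otimes_F\A$, and the second by the inclusion.
\end{theorem}

\begin{proof}
\textit{(Step 1)} Let $\mathsf{Ar}$ be the abelian category of linear maps $f\colon X\to Y$ of finite-dimensional $F$-vector spaces, with transposition as its duality. Define an exact functor
\[
\Theta\colon\mathsf{Ar}\longrightarrow\LCA_F,\qquad\Theta(f):=(X_\A\oplus Y)/\{(x,-fx)\mid x\in X\},
\]
where $Y$ is discrete. For $(a,y)\in X_\A\oplus Y$ and $(b,\xi)\in Y^*_\A\oplus X^*$, the expression
\[
e\big(b(fa)+b(y)+\xi(a)\big)
\]
descends to a pairing $\Theta(f)\times\Theta(f^*)\to\T$, because $e(F)=0$. It is unchanged when $f$ and $f^*$ are exchanged. Every object of $\mathsf{Ar}$ is a sum of copies of $0\to F$, of $\operatorname{id}_F$ and of $F\to0$. These are sent to $F$, $\A$ and $\A/F$, with their usual perfect pairings. So $\Theta$ preserves duality, and it induces a functor $D^b(\mathsf{Ar})\to\cD_1$.

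\textit{(Step 2)} We have two commutative squares of duality preserving functors,
\[
\xymatrix{
D^b(\Vect_{fd}(F))\ar[r]\ar[d]&D^b(\mathsf{Ar})\ar[d]^{\Theta}\\
\cD_0\ar[r]&\cD_1,
}
\qquad\qquad
\xymatrix{
\Hyp\cV_{fd}\ar[r]\ar[d]&\Hyp\cV\ar[d]\\
\cD_1\ar[r]&\cD .
}
\]
On the left, the top arrow is $V\mapsto\operatorname{id}_V$. On the right, the vertical arrows are $(U,V)\mapsto U\oplus V^\vee$. All horizontal arrows are inclusions of thick subcategories.

The objects $\operatorname{id}_V$ and $0\to Y$ are projective, they generate $D^b(\mathsf{Ar})$, and there are no non-zero maps from the former to the latter. By Equation \ref{eq_quotients}, the left square therefore induces an equivalence on horizontal quotients. The right square induces $\Hyp(\cV/\cV_{fd})\to\cD/\cD_1$. This functor identifies the second factor with $\cP^\vee/\cD_1$, so it is an $\cF$-equivalence by Lemma \ref{lem_lagr} and (H3). By (H2), both squares become bi-Cartesian under $\cF$.

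\textit{(Step 3)} The objects $0\to Y$ generate a Lagrangian $\cV_{fd}\subseteq D^b(\mathsf{Ar})$. So $\Hyp\cV_{fd}\to\cD_1$ is the composition of an $\cF$-equivalence $\Hyp\cV_{fd}\to D^b(\mathsf{Ar})$ with $\Theta$. The Eilenberg swindle gives $\cF(\Hyp\cV)=0$. Hence
\[
\cF(\cD)\simeq\cofib\big(\cF(\mathsf{Ar})\to\cF(\cD_1)\big)\simeq\cofib\big(\cF(F)\to\cF(\cD_0)\big),
\]
by the right and the left square respectively.
\end{proof}

We define $\LCA_F^\circ$ as the Verdier quotient of $\cD$ by $D^b(P_f(F_\infty))$. The theorem gives a fiber sequence
\begin{equation}\label{eq_circ}
K(F)\longrightarrow K(\LCA_{F,vfab})\longrightarrow K(\LCA_F^\circ).
\end{equation}

\section{Hermitian $K$-theory of adelic blocks}

Connective $K$-theory commutes with products of exact categories \cite{Car,KW}. For the hermitian counterpart we use Ranicki's algebraic surgery, in the form given in \cite[\S2.4]{CDH2}, to bound the lengths of complexes.

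\begin{theorem}\label{thm_products}
Let $(\sE_i)_i$ be a family of $\Z[\frac12]$-linear exact categories with duality. Then the natural maps
\[
L\Big(\prod_i\sE_i\Big)\longrightarrow\prod_iL(\sE_i)\qquad\text{and}\qquad GW^{[n]}\Big(\prod_i\sE_i\Big)\longrightarrow\prod_iGW^{[n]}(\sE_i)
\]
are equivalences.
\end{theorem}

\begin{proof}
By (H1) and the result for $K$-theory, it suffices to treat $L_{-n}$ for $0\leq n\leq3$. This is the group of Poincar\'e objects for the duality $X^\sharp:=X^*[n]$, and an object has class zero exactly when it admits a Lagrangian \cite[\S2.3]{CDH1}. Let $\mathcal{Q}$ be the corresponding Poincar\'e structure.

\textit{(Step 1)} Weak idempotent completion commutes with products and does not change $D^b$, so we may assume that the $\sE_i$ are weakly idempotent complete. Say that an object of $D^b(\sE)$ lies in a range of degrees if it is isomorphic to a complex concentrated there. By truncating resolutions, one sees that objects in degrees $\leq b$ are closed under extensions. Likewise, an object which lies both in degrees $\geq a$ and in degrees $\leq b$, where $a\leq b$, lies in $[a,b]$.

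A class in $\operatorname{Ext}^m(X,Y)$ is represented by a chain map from a resolution of $X$ in degrees $[-m,0]$. It vanishes exactly when this map becomes null-homotopic on a further such resolution. Hence $\operatorname{Ext}$ commutes with products of categories. So $D^b(\prod\sE_i)$ is the full subcategory of uniformly bounded families in $\prod D^b(\sE_i)$, with the induced Poincar\'e structure.

\textit{(Step 2)} Call a morphism $T\to X$ a \emph{cut} if $T$ lies in degrees $\geq1$ and the cofiber $X/T$ in degrees $\leq0$. The brutal truncation of any complex representing $X$ is a cut, and a composition of cuts is a cut. A morphism from $X$ to an object in degrees $\leq0$ vanishes on some cut, since we can represent it by a chain map from a resolution of $X$. If $T$ is a cut and $j\leq1$, then $T^\sharp[-j]$ lies in degrees $\leq0$. Since $\pi_j\mathcal{Q}(T)\subseteq\Hom(T,T^\sharp[-j])$, it follows that every class in $\pi_0\mathcal{Q}(X)$ or $\pi_1\mathcal{Q}(X)$ vanishes on some cut.

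\textit{(Step 3)} Let $P$ be a Poincar\'e object, and choose a cut $T$ on which its form vanishes. Surgery along $T$ gives a Poincar\'e object $P'=\fib(P/T\to T^\sharp)$ in the same class. It lies in degrees $\leq0$, and by self-duality in $[-n,0]$. This uniform bound proves surjectivity.

\textit{(Step 4)} Let $P$ lie in $[-n,0]$, and let $M\to P$ be a Lagrangian, viewed as a Poincar\'e object of the metabolic category. Choose a cut $T\to M$ whose composition to $P$ vanishes. This gives a morphism of arrows $(T\to0)\to(M\to P)$. The form pulls back to a class in $\pi_1\mathcal{Q}(T)$, which vanishes after passing to a further cut. Surgery along $T\to0$ produces a new Lagrangian $M'\to P$ with
\[
M'=\fib\big(M/T\to T^\sharp[-1]\big).
\]
This lies in degrees $\leq1$. Hence $M'^\sharp\simeq P/M'$ lies in degrees $\leq0$, and $M'$ lies in $[-n,1]$. So if every component of a Poincar\'e object over $\prod\sE_i$ in degrees $[-n,0]$ has a Lagrangian, then the object itself has one. With Step 3, this proves injectivity.
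\end{proof}

\begin{corollary}\label{cor_witt}
For $\cF=K$, $L$ or $GW^{[n]}$ we have
\[
\cF(\LCA_{F,ab})\simeq\operatorname*{colim}_S\ \prod_{v\in S}\cF(F_v)\times\prod_{v\notin S}\cF(\cO_v).
\]
The groups $L_j(\LCA_F)$ vanish unless $4\mid j$. We have $W(\LCA_F)\cong\big(\prod'_vW(F_v)\big)/W(F)$, and this group is killed by $8$.
\end{corollary}

\begin{proof}
The first claim follows from (A3) and Theorem \ref{thm_products}. The map $W(F)\to\prod_vW(F_v)$ is injective by the Hasse--Minkowski theorem, so Theorem \ref{thm_fiber} and (H4) give the $L$-groups. If $v$ is not real, then $8W(F_v)=0$. If $v$ is real, choose $a\in F$ negative at $v$ and positive at the other real places. Then $4\langle1,-a\rangle$ has signature $8$ at $v$ and is hyperbolic at all other places.
\end{proof}

\section{Negative Selmer $K$-groups}

\begin{lemma}\label{lem_negative}
Descent gives the following isomorphisms, compatibly with the maps $F\to F_v$.
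\begin{enumerate}
\item For finite $v$, we have $\KS_{-1}(F_v)\cong\Br(F_v)$ and $\KS_{-2}(F_v)\cong H^2(F_v,\Z)$.
\item The groups $\KS_{-1}(F)$ and $\KS_{-2}(F)$ are the subgroups of $\Br(F)$ and $H^2(F,\Z)$ consisting of the classes which vanish at all real places.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy sheaves $\pi_t$ of $\KS$ are zero for $t=-2,-1$. They are $\Z$ for $t=0$, $\Gm$ for $t=1$, and uniquely divisible for $t=2$. The field $F_v$ has strict cohomological dimension $2$, we have $H^1(F_v,\Z)=0$, and the unit is a permanent cycle. This gives (1).

For (2), let $R_1,\dots,R_r$ be real closures of $F$ at its real places, and let $Z$ be the fiber of $\KS(F)\to\prod\KS(R_i)$. By (S3), we have $\pi_{-2}Z=\KS_{-2}(F)$ and an exact sequence
\[
0\longrightarrow\coker(\Z\to\Z^r)\longrightarrow\pi_{-1}Z\longrightarrow\KS_{-1}(F)\longrightarrow0 .
\]
There is a spectral sequence $H^s_+(\pi_t)\Rightarrow\pi_{t-s}Z$, where $H_+$ is the cohomology of the fiber of $R\Gamma(F,-)\to\prod R\Gamma(R_i,-)$. For torsion modules $H^s_+$ vanishes for $s\geq3$ \cite[I.4.10, I.4.16]{Mil}. So it vanishes for all modules when $s\geq4$. Moreover $H^3_+(\Gm)=0$, since $H^3(F,\Gm)=0$ and $\Br(F)$ surjects onto $\prod\Br(R_i)$. Hence $\pi_{-2}Z=H^2_+(\Z)$, and there is an exact sequence
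\[
0\longrightarrow H^2_+(\Gm)\longrightarrow\pi_{-1}Z\longrightarrow H^1_+(\Z)=\coker(\Z\to\Z^r).
\]
The first sequence provides a section of the last map, so $\KS_{-1}(F)\cong H^2_+(\Gm)$. Finally, $H^1(R_i,\Z)$ and $H^1(R_i,\Gm)$ vanish, so both groups $H^2_+$ are the asserted kernels.
\end{proof}

\begin{lemma}\label{lem_L1products}
Let $p$ be a prime, and suppose that $S$ contains the places over $p$. Put $X:=\prod_{v\notin S}K(\cO_v)$. Then $L_1X/p\simeq\prod_{v\notin S}L_1K(\cO_v)/p$, and the $p$-primary part of $X^-$ is $(-2)$-truncated.
\end{lemma}

\begin{proof}
The target of $X/p\to\prod L_1K(\cO_v)/p$ is $L_1$-local. By (S4), the cofiber is $(-1)$-truncated, with homotopy killed by $p^2$. It is thus $L_1$-acyclic. This proves the first claim and shows that $X^-/p$ is $(-1)$-truncated. So $\pi_jX^-$ has no $p$-torsion for $j\geq-1$.
\end{proof}

\begin{proposition}\label{prop_top}
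The spectrum $N(\LCA_F)$ is $0$-truncated, and $\pi_0N(\LCA_F)\cong\Q/\Z$ with trivial action. For each finite $v$, the map $\Br(F_v)=\pi_0N(F_v)\to\Q/\Z$ is the Hasse invariant $\inv_v$. The same holds for $\LCA_F^\circ$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_L1products} one prime at a time, together with (S1) and (S3). We find that $K(\LCA_{F,ab})^-$ is $(-1)$-truncated, with top homotopy group $\bigoplus_{v\nmid\infty}\Br(F_v)$. By Lemma \ref{lem_negative} and the Brauer--Hasse--Noether theorem, $\KS_{-1}(F)$ maps isomorphically onto the kernel of $\sum\inv_v$. By Chebotarev's theorem, $\KS_{-2}(F)$ injects into $\prod_{v\nmid\infty}\KS_{-2}(F_v)$, and hence into $\pi_{-2}K(\LCA_{F,ab})^-$. Now use Theorem \ref{thm_fiber}, or Equation \ref{eq_circ}.

Duality acts on $\Gm$, hence on $\Br(F_v)$, by inversion. The sign coming from $S^\sigma$ makes the action on $\pi_0N$ trivial.
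\end{proof}

The Tate construction commutes with products of connective spectra and with colimits of truncated ones. A restricted product involves both operations. The following proof handles this by switching between $K$ and $K^-$.

\begin{theorem}\label{thm_hlp}
The map $L(\LCA_F)\to K(\LCA_F)^{tC_2}$ is an equivalence. Hence so is $GW^{[n]}(\LCA_F)\to K^{[n]}(\LCA_F)^{hC_2}$ for every $n$.
\end{theorem}

\begin{proof}
For any spectrum $X$ with $C_2$-action, both $L_1X/2$ and its homotopy orbits are $K(1)$-local. So $(L_1X/2)^{tC_2}=0$ by Tate vanishing \cite{HS}, and
\begin{equation}\label{eq_switch}
(X^-)^{tC_2}/2\simeq\Sigma X^{tC_2}/2 .
\end{equation}
The map $L\to K^{tC_2}$ is an equivalence mod $2$ for each $\sE_S$, by (H4), Theorem \ref{thm_products} and connectivity. The $2$-primary parts of the spectra $K(\sE_S)^-$ are all $(-1)$-truncated by Lemma \ref{lem_L1products}. By Equation \ref{eq_switch}, the functor $K^{tC_2}/2$ therefore commutes with the colimit over $S$. So the map is an equivalence mod $2$ for $\LCA_{F,ab}$. By Theorem \ref{thm_fiber} and (H4), the same holds for $\LCA_F$. In this last case both sides are $2$-complete, the source by Corollary \ref{cor_witt}. The second claim follows from (H1).
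\end{proof}

\begin{corollary}\label{cor_orbits}
Let $\sE$ be one of $F$, $F_\infty$, $F_v$, $\overline{F_v}$ or $\LCA_F$. There is an equivalence $N(\sE)^{tC_2}\simeq L(\sE)/2^\infty$ and an exact sequence
\begin{equation}\label{eq_orbits}
0\longrightarrow W(\sE)_{\operatorname{tors}}\longrightarrow\pi_0\big(N(\sE)_{hC_2}\big)\longrightarrow\pi_0N(\sE),
\end{equation}
whose last map is the transfer. Both are natural for duality preserving exact functors.
\end{corollary}

\begin{proof}
The spectrum $N(\sE)$ is $0$-truncated, so its Tate construction is $2$-power torsion. The map $S^0\to S^\sigma$ is an equivalence on Tate constructions. Using Equation \ref{eq_switch}, and then (H4) or Theorem \ref{thm_hlp}, we get
\[
N(\sE)^{tC_2}\simeq\Sigma^{-1}N(\sE)^{tC_2}/2^\infty\simeq K(\sE)^{tC_2}/2^\infty\simeq L(\sE)/2^\infty .
\]
In each case $L_1(\sE)$, the first $L$-group, vanishes and the torsion of $W(\sE)$ is $2$-primary. So $\pi_1$ of this spectrum is $W(\sE)_{\operatorname{tors}}$. Now use the norm sequence, noting that $\pi_1(N(\sE)^{hC_2})=0$ and $\pi_0(N(\sE)^{hC_2})\subseteq\pi_0N(\sE)$.
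\end{proof}

\section{The equivariant trace}

Write $j\colon\pi_0N(\sE)\to\pi_0(N(\sE)_{hC_2})$ for the canonical map. If the action on $\pi_0N(\sE)$ is trivial, then $j$ followed by the transfer is multiplication by $2$. So $j$ sends elements of order $2$ into the Witt group. The next result identifies this map, and it is where the twist by $S^\sigma$ matters.

\begin{proposition}\label{prop_quaternion}
Let $k=F_v$ for a finite place $v$, and let $H$ be the quaternion division algebra over $k$. Then $j$ sends $[H]\in\Br(k)$ to the class of the norm form of $H$ in $W(k)$.
\end{proposition}

\begin{proof}
We first show that $j$ is injective. For an algebraic extension $l/k$, consider the fiber sequence
\[
(S^\sigma\otimes K(l))_{hC_2}\longrightarrow\Phi(l)\longrightarrow N(l)_{hC_2},\qquad\Phi(l):=(S^\sigma\otimes\KS(l))_{hC_2}.
\]
The first term is $1$-connective. So $j$ is the map $\Br(k)=\pi_0\Sigma\KS(k)\to\pi_0\Phi(k)$.

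\textit{(Step 1)} We compute two homotopy groups of the stalk $\Phi(\bar k)$. By (S3), $N(\bar k)$ is $(-2)$-truncated. Corollary \ref{cor_orbits} therefore gives $\pi_t(N(\bar k)_{hC_2})=L_t(\bar k)=0$ for $t=1,2,3$. Thus $\Phi(\bar k)$ agrees with $(S^\sigma\otimes K(\bar k))_{hC_2}$ in degrees $1$ and $2$.

The spectrum $S^\sigma\otimes K(\bar k)$ has $\pi_1=\Z^{\operatorname{sgn}}$, and $\pi_2=\bar k^\times$ with trivial action. Since $H_1(C_2,\Z^{\operatorname{sgn}})=0$, the homotopy orbit spectral sequence gives $\pi_1\Phi(\bar k)=\Z/2$ and
\[
\pi_2\Phi(\bar k)=\coker\big(d^2\colon H_2(C_2,\Z^{\operatorname{sgn}})\to\bar k^\times\big).
\]
The form $\langle1\rangle$ gives an equivariant map $\Sph\to K(\bar k)$ which is an isomorphism on $\pi_0$. For the sphere the corresponding differential $\Z/2\to\Z/2$ vanishes, because $(S^\sigma)_{hC_2}=\Sigma^\infty\mathbb{RP}^\infty$ has $\pi_2=\Z/2$. So $d^2=0$. We conclude that $\Sigma\KS(\bar k)\to\Phi(\bar k)$ is the reduction $\Z\to\Z/2$ on $\pi_1$ and an isomorphism on $\pi_2$.

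\textit{(Step 2)} Map $\Phi(k)$ to the \'etale hypercohomology of the presheaf $\Phi$, and compare descent spectral sequences. By Step 1, $\Br(k)$ maps isomorphically onto $H^2(k,\pi_2\Phi)$. The only differential which can hit this group starts from $H^0(k,\pi_1\Phi)=\Z/2$. The generator is the image of the unit of $\KS(k)$, so it is a permanent cycle. Hence $\Br(k)$ injects into the hypercohomology, and $j$ is injective.

\textit{(Step 3)} We now know that $h:=j[H]$ is a non-zero element of $W(k)$ with $2h=0$. Tensoring with a form $q$ is a duality preserving functor. It acts on $\pi_0N(k)$ as multiplication by $\dim q$, and on $W(k)$ as multiplication by $q$. So $qh=0$ whenever $\dim q$ is even.

Odd-dimensional forms are units of $W(k)$, so $h$ has even dimension. Let $d$ be its signed discriminant. The vanishing of $\langle1,-a\rangle h$ implies that the Hilbert symbol $(a,d)$ is trivial for every $a$. Hence $d$ is a square. The only non-zero class in $W(k)$ of even dimension and trivial discriminant is the norm form of $H$.
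\end{proof}

We recall the Weil index. Let $(G,b)$ be a non-degenerate symmetric space in $\LCA_F$. Then $f(x):=b(x,x/2)\in\T$ is a non-degenerate character of the second degree. The Fourier transform of $\exp(2\pi if)$ is $\exp(-2\pi if)$, transported to $G^\vee$ by $b$, times a constant. We write the phase of this constant as $\exp(2\pi i\gamma(G,b))$. Weil proves the following \cite[Th\'eor\`emes 2 and 5, n\textsuperscript{o}~26, Proposition 4]{Weil}.
\begin{enumerate}
\item[(W1)] The index $\gamma$ is additive. It vanishes if $f$ is zero on a closed subgroup which is its own orthogonal complement.
\item[(W2)] It vanishes on complex quadratic forms.
\item[(W3)] It equals $\frac12$ on the norm form of a quaternion division algebra over a local field.
\end{enumerate}
By (W1) and Corollary \ref{cor_witt}, we obtain a homomorphism $\gamma\colon W(\LCA_F)\to\Q/\Z$.

\begin{theorem}\label{thm_trace}
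Let $C_2$ act trivially on $I$. Up to homotopy, there is a unique equivariant map
\[
\tr\colon N(\LCA_F)\longrightarrow I
\]
which is the identity of $\Q/\Z$ on $\pi_0$ and induces $\gamma$ on $W(\LCA_F)\subseteq\pi_0(N(\LCA_F)_{hC_2})$. It factors equivariantly over $N(\LCA_F^\circ)$.
\end{theorem}

\begin{proof}
Homotopy classes of equivariant maps to $I$ are the characters of $\pi_0(N(\LCA_F)_{hC_2})$. Since multiplication by $2$ is surjective on $\Q/\Z$, Sequence \ref{eq_orbits} shows that
\[
W(\LCA_F)\oplus\Q/\Z\longrightarrow\pi_0\big(N(\LCA_F)_{hC_2}\big),\qquad(x,a)\longmapsto x+j(a),
\]
is surjective. If $(x,a)$ lies in the kernel, then $2a=0$ and $x=-j(a)$. By Propositions \ref{prop_top} and \ref{prop_quaternion}, $j(\frac12)$ is the class $h$ of the quaternion norm form at any finite place. So the kernel is generated by $(h,\frac12)$, which proves Equation \ref{eq_amalgam}. The character $(x,a)\mapsto\gamma(x)+a$ vanishes on this element by (W3). This gives existence and uniqueness.

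By (S3) and Sequence \ref{eq_orbits}, we have $\pi_0(N(F_\infty)_{hC_2})=W(F_\infty)_{\operatorname{tors}}$. This is the sum of the Witt groups of the complex places. By (W2), the trace is equivariantly null on $N(F_\infty)$.
\end{proof}

\section{Main theorems}

Define $\rho\colon K(\LCA_F)\to I(N(F))$ as the adjoint of the equivariant map
\[
K(\LCA_F)\otimes N(F)\longrightarrow N(\LCA_F)\overset{\tr}{\longrightarrow}I .
\]
By (S1), $N(F)=S^\sigma\otimes\tau_{<0}\KS(F)$. Choose any equivariant factorization of the trace over $N(\LCA_F^\circ)$. It gives a factorization $\rho^\circ\colon K(\LCA_F^\circ)\to I(N(F))$ of $\rho$.

Whether $\rho^\circ$ is an equivalence after completion can be tested on underlying spectra, where $S^\sigma=S^1$. We first treat the periodic version
\[
u\colon L_1K(\LCA_F^\circ)\longrightarrow\Sigma^{-1}I(\KS(F)),
\]
which is adjoint to the pairing followed by $L_1K(\LCA_F^\circ)\to K(\LCA_F^\circ)^-\to\Sigma^{-1}I$. For odd $p$, the next result is essentially that of \cite{Bra23}. For $p=2$ the real places cause differentials in the descent spectral sequence. We remove them by taking coefficients in Mahowald's four-cell complex.

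\begin{proposition}\label{prop_periodic}
The map $u$ is an equivalence mod $p$ for every prime $p$.
\end{proposition}

\begin{proof}
Let $Y:=\Sph/p$ for $p$ odd, and $Y:=\Sph/2\otimes\Sph/\eta$ for $p=2$. As $\eta$ is nilpotent, it suffices to show that $u\otimes Y$ is an equivalence. The Spanier--Whitehead dual $Y'$ is an odd shift of $Y$.

\textit{(Step 1)} Consider the finite Galois modules
\[
M_t:=\pi_t(\KS(\overline F)\otimes Y),\qquad M'_t:=\pi_t(\KS(\overline F)\otimes Y').
\]
The $p$-completion of $\KS(\overline F)$ is that of $KU$. A Galois automorphism $g$ acts by the Adams operation $\psi^{\chi(g)}$, where $\chi$ is the cyclotomic character. So $M_t=0$ for odd $t$. By the universal coefficient theorem for $KU$, the pairing $M_t\times M'_{1-t}\to\KS_1(\overline F)=\overline F^\times$ identifies $M'_{1-t}$ with the Cartier dual $M_t^D$.

Let $t$ be even. If $p$ is odd, then $M_t=\mu_p^{\otimes t/2}$. If $p=2$, then $M_t$ has dimension $2$ over $\mathbb{F}_2$. The formula $\psi^cx=cx+\binom c2x^2$ in $K^0(\mathbb{CP}^2)$ shows that $g$ acts non-trivially exactly when $\chi(g)\equiv3\bmod4$. So $M_t$ is the permutation module on the two square roots of $-1$.

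In both cases the following holds for $M=M_t$ and for $M=M_t^D$. The Tate cohomology at the infinite places vanishes, $H^s(F,M)=0$ for $s\geq3$, and $H^1(F,M)$ injects into $\prod_vH^1(F_v,M)$. For the last point, reduce to trivial coefficients by restricting to $F(\mu_p)$ or by Shapiro's lemma, and apply Chebotarev's theorem. The Poitou--Tate sequence \cite[I.4.10]{Mil} therefore breaks into short exact sequences
\begin{equation}\label{eq_PT}
0\longrightarrow H^s(F,M_t)\longrightarrow\sideset{}{'}\prod_{v\nmid\infty}H^s(F_v,M_t)\longrightarrow H^{2-s}(F,M'_{1-t})^\vee\longrightarrow0
\end{equation}
for $s=0,1,2$. The product is restricted with respect to the groups $H^s(\cO_v,M_t)$.

\textit{(Step 2)} Consider the descent spectral sequences of $L_1K\otimes Y$ and $L_1K\otimes Y'$ over $F$, over $F_v$ for finite $v$, and over $\cO_v$ for $v\nmid p$. They are concentrated in $s\leq2$ and in one parity of $t$, so they degenerate. By Lemma \ref{lem_L1products}, the group $\pi_i(L_1K(\LCA_{F,vfab})\otimes Y)$ is the restricted product of the local groups. It is thus filtered, with graded pieces $\prod'_vH^s(F_v,M_{i+s})$. The trace gives a sequence of filtered groups
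\[
0\to\pi_i(\KS(F)\otimes Y)\to\pi_i\big(L_1K(\LCA_{F,vfab})\otimes Y\big)\to\pi_{-1-i}(\KS(F)\otimes Y')^\vee\to0 .
\]
It is a complex by Equation \ref{eq_circ}. By Proposition \ref{prop_top}, the second map is the sum of the Hasse invariants of the local pairings. By (S2), the associated graded complex is, up to signs, the sum of the Sequences \ref{eq_PT} with $t=i+s$. So the complex is exact for all $i$. In view of Equation \ref{eq_circ}, this says that $u\otimes Y$ is an equivalence.
\end{proof}

\begin{theorem}[Equivariant reciprocity law]\label{thm_main}
For every number field $F$, the cofiber of the $C_2$-equivariant map
\[
\rho^\circ\colon K(\LCA_F^\circ)\longrightarrow I\big(S^\sigma\otimes\tau_{<0}\KS(F)\big)
\]
is a rational spectrum. In particular, $\rho^\circ$ is an equivalence after profinite completion, and it induces an equivalence on Tate constructions.
\end{theorem}

\begin{proof}
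By construction, there is a commutative square of underlying spectra
\[
\xymatrix{
K(\LCA_F^\circ)\ar[r]^-{\rho^\circ}\ar[d]&\Sigma^{-1}I(\tau_{<0}\KS(F))\ar[d]\\
L_1K(\LCA_F^\circ)\ar[r]^-{u}&\Sigma^{-1}I(\KS(F)).
}
\]
Both vertical arrows are connective covers, the left one by Proposition \ref{prop_top}. On $\pi_{-1}$, the map $u$ is the isomorphism $\Q/\Z\to\Hom(K_0(F),\Q/\Z)$. Hence the cofiber of $\rho^\circ$ is the connective cover of the cofiber of $u$. The latter is rational by Proposition \ref{prop_periodic}.
\end{proof}

\begin{corollary}\label{cor_main}
For every $n\in\Z$, the maps
\[
K^{[n]}(F_\infty)^{hC_2}\longrightarrow GW^{[n]}(\LCA_F)\longrightarrow I\Big(\big(S^{(n+1)\sigma-n}\otimes\tau_{<0}\KS(F)\big)_{hC_2}\Big)
\]
form a fiber sequence after profinite completion.
\end{corollary}

\begin{proof}
Tensor $\rho^\circ$ with $S^{n-n\sigma}$ and take homotopy fixed points. The cofiber stays rational. Now use Theorem \ref{thm_hlp} and the equivalence $I(X)^{hC_2}\simeq I(X_{hC_2})$.
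\end{proof}

\section{Agreement theorems}

It remains to recover the two maps of Equation \ref{eq_classical}. Let $F^{\operatorname{ab},+}$ be the maximal abelian extension of $F$ in which all real places split.

\begin{theorem}[Agreement with Artin's and Weil's maps]\label{thm_agree}
Let $F$ be a number field.
\begin{enumerate}
\item On $\pi_1$, the map $\rho^\circ$ is, up to sign, the Artin map
\[
\A^\times/F^\times F_\infty^\times\longrightarrow\Gal(F^{\operatorname{ab},+}/F).
\]
\item On $\pi_0$ of the Tate construction, it is an isomorphism
\[
W(\LCA_F)/W(F_\infty)\overset{\sim}{\longrightarrow}\Hom\big(W(F)_{\operatorname{tors}},\Q/\Z\big),\qquad x\longmapsto\big(q\mapsto\gamma(q\otimes x)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(Claim 1)} Equation \ref{eq_circ} identifies the source, as in \cite{AB}. By Lemma \ref{lem_negative}, the group $\KS_{-2}(F)$ consists of the classes $\delta\chi\in H^2(F,\Z)$, where $\chi$ is a character of $\Gal(F^{\operatorname{ab},+}/F)$. By (S2) and Proposition \ref{prop_top}, an id\`ele $a$ pairs with $\delta\chi$ to
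\[
\pm\sum_{v\nmid\infty}\inv_v(a_v\cup\delta\chi),
\]
with a universal sign. This sum is the value of $\chi$ on the Artin symbol of $a$.

\textit{(Claim 2)} The source is identified by Theorem \ref{thm_hlp}, by (H4) for $F_\infty$, and by the fact that $W(\LCA_F)$ is killed by $8$. The spectrum $G:=I(N(F))$ is connective. So $\pi_0(G^{tC_2})$ is the cokernel of the transfer $\pi_0G\to\pi_0(G^{hC_2})$. This transfer is dual to the last map in Sequence \ref{eq_orbits}, so its cokernel is the character group of $W(F)_{\operatorname{tors}}$.

A symmetric space $x$ in $\LCA_F$ defines a class in $\pi_0(K(\LCA_F)^{hC_2})$. Its image under $\rho$ is the equivariant map
\[
N(F)\xrightarrow{\ -\otimes x\ }N(\LCA_F)\overset{\tr}{\longrightarrow}I .
\]
By Theorem \ref{thm_trace} and the naturality in Corollary \ref{cor_orbits}, this map sends $q\in W(F)_{\operatorname{tors}}$ to $\gamma(q\otimes x)$. Bijectivity follows from Theorem \ref{thm_main}.
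\end{proof}

\begin{remark}
If $F$ is totally imaginary, then $F^{\operatorname{ab},+}=F^{\operatorname{ab}}$ and $W(F)$ is torsion, so we obtain both maps of Equation \ref{eq_classical} in full. In general $\pi_1\rho$ does not see the complex conjugations. Clausen's Artin map does see them; at the prime $2$ he uses a different dualizing object \cite[\S1.2]{Cla}.
\end{remark}

\begin{problem}
Does Clausen's construction by $J$-homomorphisms have an equivariant refinement from which the Weil index can be recovered without Fourier analysis?
\end{problem}

\end{document}
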